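# Seasonal forcing, outbreaks and extensive chaos in the Lotka–Volterra model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study predators and prey that diffuse in two dimensions and interact through Lotka–Volterra kinetics with a seasonal carrying capacity. Simulations by Swailem and Rucklidge indicate that strong seasonal variation makes this model chaotic and sustains spatial structure. We prove that, on an open set of parameters, the model has extensive chaos: its topological entropy in a large periodic square lies between two positive multiples of the area. Symbols can be prescribed independently in every patch of habitat and every population cycle, and the corresponding solutions stay away from spatial uniformity for all time. Such parameters exist for every ratio of diffusion coefficients and for arbitrarily small relative variation of the carrying capacity. The proof reduces a regime of brief prey outbreaks to a standard map with diffusion, in which the seasons act only at the critical points of the outbreak time. The parameters differ from those of the simulations, and we do not show that the chaotic set is attracting.

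## I. Introduction

Seasonal forcing can turn the damped oscillations of a Lotka–Volterra (LV) community into chaos. Swailem and Rucklidge [1] found this numerically in a model with a periodic carrying capacity. With diffusion included, their simulations retained spatial structure when the mean-field dynamics was chaotic. They explained this by the growth of long waves on a uniform chaotic state, a mechanism familiar from coupled oscillators [2]. That argument is linear, so it does not say whether the structure survives or how much disorder it carries. In this paper, we construct persistent chaotic patterns in the same model and determine how its entropy grows with the size of the habitat.

For seasonal predator–prey models without diffusion, topological horseshoes were established in [3–5]. With diffusion, Liang and Zhao [6] give criteria for the instability of uniform periodic states. Chaos in both space and time is harder to establish. The entropy per unit volume of dissipative parabolic equations is finite [7], and it is positive for coupled chaotic maps [8]. The closest results we know for partial differential equations are those of Zelik and Mielke [9], for a Swift–Hohenberg equation forced in space and time, and of Turaev and Zelik [10], for a Ginzburg–Landau equation with broken phase symmetry. Both examples are one-dimensional and use widely separated pulses.

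We find that the two-dimensional LV model has entropy proportional to area. The construction needs neither pulses nor spatial variation of the coefficients. When the timing of a prey outbreak varies over many seasons from place to place, diffusion averages out the seasonal effect except at the critical points of that timing. Each critical point then behaves as a source whose strength can be chosen almost freely. The main difficulty is that the sources can drift and collide, much as the pulses in [10] can. We use part of the freedom in their strengths to hold them in place.

Several ingredients are borrowed. Near-conservative scalings of spiking oscillations are used in epidemic and laser models [11, 12]. The strong-kick limit of the standard map [13] is the anti-integrable limit of Aubry and Abramovici [14, 15]. Steering a neutral direction by choosing branches of a horseshoe is the idea behind the blenders of Bonatti and Díaz [16].

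The model and the theorem are stated in Sec. II. In Sec. III we reduce one population cycle to a kicked map. In Sec. IV we use Floquet analysis to show that a lattice of sources can be held in place. We construct the chaotic patterns in Sec. V and discuss the scope of the result in Sec. VI.

## II. Model

The predator and prey densities $a$ and $b$ satisfy the partial differential equations (PDEs)

$$
\begin{aligned}
\partial_t a&=D_a\nabla^2a+\lambda(t)a(b-1),\\
\partial_t b&=D_b\nabla^2b+b[1-\kappa(t)(a+b)]-\lambda(t)ab,
\end{aligned}\tag{1}
$$

for $x=(x_1,x_2)\in\mathbb R^2$, where

$$
\kappa(t)=\kappa_0+\kappa_1\cos\omega t,\qquad
\lambda(t)=\frac{1-(1+a^*)(\kappa_0+\alpha\kappa_1\cos\omega t)}{a^*}.
$$

This is the model of [1], with carrying capacity $1/\kappa$ and homotopy parameter $\alpha$. The patterns reported there have $D_a=D_b=1$ and $\alpha=0$, a constant predation rate. Positive parameters are *admissible* if $\kappa_1<\kappa_0$ and $(1+a^*)(\kappa_0+\kappa_1)<1$. Spatially uniform solutions obey the mean-field ordinary differential equations (ODEs).

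The stroboscopic map advances a solution by one forcing period. Let $h(L)$ be the supremum of its topological entropy over compact invariant sets of nonnegative states in the periodic square of side $L$. We write $a_{RMS}$ and $b_{RMS}$ for the spatial standard deviations.

**Theorem.** *Fix $D_a,D_b>0$, $0\le\alpha<1$, $0<\rho<1$ and an integer $p\ge2$. There are an integer $N$ and an open set of admissible $(a^*,\kappa_0,\kappa_1,\omega)$, containing points with $\kappa_1/\kappa_0=\rho$, on which the following hold.*

*(i) The $N$th iterate of the stroboscopic map of the ODEs has a hyperbolic horseshoe. Its orbits are linearly unstable to all sufficiently long waves.*

*(ii) For every $\ell$ in an open interval, there is a uniformly bounded set $\Sigma$ of positive solutions of (1), defined for all $x$ and $t$ and compact under locally uniform convergence. It is invariant under a time shift of $N$ forcing periods and under translation by $\ell$ along either axis. A continuous map from $\Sigma$ onto $\{0,\dots,p-1\}^{\mathbb Z^3}$ turns these three translations into the three shifts. Every spatially periodic array of symbols comes from a solution with the corresponding periods.*

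*(iii) There are $C_1,C_2>0$ such that, for all sufficiently large $L$,*

$$C_1L^2\le h(L)\le C_2L^2 .$$

*(iv) There is $C_3>0$ such that every spatially periodic solution in $\Sigma$, whatever its periods, has $a_{RMS}^2+b_{RMS}^2\ge C_3$ for all $t$.*

Below, states are bounded uniformly continuous functions on $\mathbb R^2$. Unless stated otherwise, norms of functions and arrays are supremum norms. Primes on maps denote derivatives, and $e_1,e_2$ are the standard basis vectors.

## III. Reduction to a kicked map

Given $\tau>0$, put $\tau_{a,b}=\tau D_{a,b}/\min(D_a,D_b)$ and define

$$
H=\exp\left[\frac12\begin{pmatrix}\tau_b\nabla^2&1\\0&\tau_a\nabla^2\end{pmatrix}\right],\qquad
G=H\begin{pmatrix}-1&0\\4&-1\end{pmatrix}H .
$$

The operator $H$ is a convolution with a smooth, rapidly decaying kernel. The kicked map acts on pairs of functions $W=(Y,J)$ by

$$
F(W)=GW+K\,He_2\sin\Theta,\qquad \Theta=e_1^THW. \tag{2}
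$$

**Lemma 1.** *Let $\tau,K,R,\delta>0$. There are an integer $N$, an open set of admissible parameters containing points with $\kappa_1/\kappa_0=\rho$, and an open interval of lengths $\ell$, with the following property. Measure distance in units of $\ell/4$. After a pointwise change of variables from $(a,b)$ to $W$, the evolution $\Pi$ of (1) over $N$ forcing periods satisfies*

$$\|\Pi(W)-F(W)\|\le\delta,\qquad \|\Pi'(W)-F'(W)\|\le\delta\qquad\text{for }\|W\|\le R.$$

*Proof.* We take $\Omega$ large, then $N$ large, then $\varepsilon$ small. Set

$$
\mu=\frac{\Omega}{\pi N},\qquad \gamma=\frac{K\sinh\pi\Omega}{4\pi\Omega^3},\qquad
\Big(\frac\ell4\Big)^2=\frac{2\min(D_a,D_b)}{\varepsilon\mu\tau},
$$

$$
a^*=\frac1{\mu\varepsilon^2},\qquad \kappa_1=\rho\kappa_0=\frac{\mu^2\gamma\Omega\varepsilon^3}{1-\alpha},\qquad \omega=\varepsilon\Omega. \tag{3}
$$

These parameters are admissible for small $\varepsilon$. Write

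$$
s=\varepsilon t-\frac{\pi}{2\Omega},\qquad a=a^*(1+\varepsilon Z),\qquad b=\frac{\chi P}{\mu},\qquad \chi(s)=e^{-\mu\gamma\cos\Omega s}.
$$

Then $\lambda/\varepsilon^2=\mu+O(\varepsilon)$, and the per capita growth rate of the prey is $\varepsilon(-Z+\chi'/\chi)+O(\varepsilon^2)$. Up to $O(\varepsilon)$ changes in the coefficients of its polynomial reaction terms, (1) becomes

$$
Z_s=\tfrac12\mu\tau_a\nabla^2Z+\chi P-\mu,\qquad P_s=\tfrac12\mu\tau_b\nabla^2P-ZP. \tag{4}
$$

The interval $|s|\le1/\mu$ consists of $N$ forcing periods. On it we define $\zeta,\sigma$ and $W$ by

$$
Z=\operatorname{sgn}s-\mu s+\mu\zeta,\qquad P=2e^{-|s|+\mu s^2/2+\sigma},\qquad (Y,J)=(\Omega\sigma,-2\Omega\zeta). \tag{5}
$$

These coordinates agree at the two ends of the interval. We allow complex initial data with $\|W\|\le R+1$, reading $|\nabla\sigma|^2$ as $\nabla\sigma\cdot\nabla\sigma$. All estimates are uniform on this ball, and $o(1)$ refers to $\mu\to0$ at fixed $\Omega$. Let $s_1=3\ln(1/\mu)$.

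*Between outbreaks.* For $s_1\le|s|\le1/\mu$ we have $Pe^{-\sigma}=O(\mu^3)$. With $r=\mu s/2$ and $\tilde Y=\Omega(e^\sigma-1)$, Eq. (4) reads

$$
\tilde Y_r=\tau_b\nabla^2\tilde Y+J+J\tilde Y/\Omega,\qquad
J_r=\tau_a\nabla^2J+O(\mu\Omega)(1+\tilde Y/\Omega),
$$

where the small coefficient depends only on $r$. Each of the two stages lasts for $r$-time $\frac12-o(1)$. By Duhamel's formula, each acts on $W$ as $H$, with error $O(1/\Omega)+o(1)$. By parabolic smoothing, $W$ is bounded in $C^4$ at $s=-s_1$, independently of $\Omega$ and of small $\mu$. Subscripts $\pm$ will denote values at $s=\pm s_1$.

*During an outbreak.* At $\mu=0$, Eq. (4) has the solution

$$Z_0=\tanh(s/2),\qquad P_0=\tfrac12\operatorname{sech}^2(s/2).$$

Let $\hat Z,\hat P$ be these functions evaluated at $s+\sigma_-(x)$. Since $\sigma_-=O(1/\Omega)$, the functions $\hat P/P_0$ and $e^{|s|}(\hat Z-Z_0)$ are bounded in $C^4$. Put $P=\hat P+P_0u$ and $Z=\hat Z+v$. Then, in $C^2$,

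$$
\begin{aligned}
u_s&=\tfrac12\mu\tau_b\nabla^2u-(Z-Z_0)u-(\hat P/P_0)v+O(\mu),\\
v_s&=\tfrac12\mu\tau_a\nabla^2v+\chi P_0u+O(\mu),
\end{aligned}
$$

and $u,v=O(\mu s_1^2)$ at $s=-s_1$. Let $X=\|u\|_{C^2}+e^{|s|/20}\|v\|_{C^2}$. Diffusion does not increase these norms, so while $X\le1$ its upper derivative satisfies

$$
X'\le\left(\tfrac1{20}+Ce^{-|s|/20}\right)X+C\mu e^{s_1/20}.
$$

Hence $X\le C\mu s_1^2e^{3s_1/20}=O(\mu^{1/2})$ throughout $|s|\le s_1$. In particular, $\sigma_+=-\sigma_-+o(1)$ and $\mu\zeta_+=o(1)$.

To find $\zeta_+$, we use $I=Z^2/2+P-\mu\ln P$, the first integral of the unforced kinetics. It obeys

$$
\mu^{-1}I_s=\tfrac12\tau_aZ\nabla^2Z+\tfrac12\tau_b(1-\mu/P)\nabla^2P+ZP(\chi-1)/\mu .
$$

Replacing $(Z,P)$ by $(\hat Z,\hat P)$ changes the integral over $|s|\le s_1$ by $O(s_1\mu^{1/2})$, and $\nabla^2P/P$ is bounded. The integrals over the real line are

$$
\int\hat Z\nabla^2\hat Z\,ds=-\tfrac23|\nabla\sigma_-|^2,\qquad \int\nabla^2\hat P\,ds=0,
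$$

$$
\int\hat Z\hat P\cos\Omega s\,ds=\frac{2\pi\Omega^2}{\sinh\pi\Omega}\sin\Omega\sigma_- .
$$

For the last one we used $Z_0P_0=-P_0'$ and $\int P_0\cos\Omega s\,ds=2\pi\Omega/\sinh\pi\Omega$. By (5),

$$\mu^{-1}(I_+-I_-)=(1+o(1))\zeta_+-\sigma_++\zeta_-+\sigma_-+o(1).$$

Combining these relations gives

$$
Y_+=-Y_-+o(1),\qquad
J_+=4Y_--J_-+K\sin Y_-+\frac{2\tau_a}{3\Omega}|\nabla Y_-|^2+o(1).
$$

*The whole cycle.* The three stages compose to $F$ with error $O(1/\Omega)+o(1)$. Fix $\Omega$ and $N$ so that this is below $\delta/2$. The solutions are bounded on a fixed time interval, so Gronwall's inequality makes the total error less than $\delta$ for small $\varepsilon$.

The bound persists under small changes of the parameters and of $\ell$, with time rescaled to keep the forcing period fixed. For changes in diffusion this uses $\|e^{Dt\nabla^2}-e^{\tilde Dt\nabla^2}\|\le C|\ln(D/\tilde D)|$. Finally, $\Pi-F$ is holomorphic on the complex ball, so Cauchy's estimate gives the bound on its derivative. ∎

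The outbreak at $x$ peaks near $s=-\sigma_-(x)$. Thus $\Theta(x)/2\pi$ is approximately the number of seasons by which it comes early.

## IV. Floquet analysis of a lattice of sources

We will see in Sec. V that, when $\Theta$ is large, the kick in (2) concentrates at its critical points $x_j(W)$. We therefore first study

$$
\Psi(W,A)=GW+E(W)A,\qquad E(W)A=He_2S,\qquad S=\sum_{j\in\mathbb Z^2}A_j\delta_{x_j(W)}, \tag{6}
$$

and treat the strengths $A_j$ as controls. In this section $o(1)$ refers to $\tau\to\infty$.

### A. Response to a source

At wavevector $k$, let $g_{a,b}=e^{-\tau_{a,b}|k|^2}$ and $c(k)=\int_0^1g_a^rg_b^{1-r}dr$. The symbol of $H^2$ has diagonal entries $g_b,g_a$ and upper right entry $c$. A direct calculation gives $\det(z-G)=czL_z$ and

$$
w_z(k):=e_1^TH(z-G)^{-1}He_2=\frac1{L_z(k)},\qquad
L_z=\frac{(z+g_a)(z+g_b)}{cz}-4 .
$$

For $|z|\ge1$ we have the following facts.

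- If $z$ is not real and $k\ne0$, then $\operatorname{Im}L_z=(1-g_ag_b/|z|^2)\operatorname{Im}z/c$ has the sign of $\operatorname{Im}z$.
- If $z\le-1$, then $L_z\le-4$.
- If $z\ge1$, then $L_z$ increases strictly with $z$. Also $cL_1\ge(1-g_a)(1-g_b)$, because $2c\le g_a+g_b$.

So $L_z(k)$ vanishes only at $(z,k)=(1,0)$.

As a function of $\tau|k|^2$, $c$ is an average of decaying exponentials with bounded rates, all at least one. For $|k|\ge1$, the function $zw_z/c$ tends to one together with its first two derivatives in that variable. Thus, for large $\tau$, uniformly in $z\ge1$ and $|\tilde k|\ge|k|\ge1$,

$$
w_z(\tilde k)\le w_z(k)e^{-\tau(|\tilde k|^2-|k|^2)/2},\qquad
|\nabla^mw_z(k)|\le C(\tau|k|)^mw_z(k)\quad(m=1,2). \tag{7}
$$

The same bounds hold for $c$. Lattice sums are therefore dominated by their shortest wavevectors.

### B. A steady pattern

Call a site $j$ *even* if $j_1+j_2$ is even. Let $\Gamma$ be the lattice generated by $(\pi,\pm\pi)$, and let $Q=(\pi,0)+\Gamma$. For $A^0_j=(-1)^{j_1}+(-1)^{j_2}$, Poisson summation gives

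$$S^0=\sum_jA^0_j\delta_j=\sum_{k\in Q}e^{ik\cdot x}.$$

Define $W^0=(1-G)^{-1}He_2S^0$ by its Fourier series. Then

$$
\Theta^0=\sum_{k\in Q}w_1(k)e^{ik\cdot x}=2w_1(\pi,0)\,[\cos\pi x_1+\cos\pi x_2+o(1)]
$$

in $C^2$. By this and reflection symmetry, the critical points of $\Theta^0$ are nondegenerate and are exactly the points of $\mathbb Z^2$. Hence $\Psi(W^0,A^0)=W^0$. Since $H$ is smoothing, $x_j(W)$ and $\Psi$ are smooth near $W^0$, with bounds uniform in $j$.

At even sites the Hessian of $\Theta^0$ is $-m_0A_j^0/2$ times the identity, where

$$m_0=\sum_{k\in Q}k_1^2w_1(k)=(2\pi^2+o(1))\,w_1(\pi,0).$$

At odd sites $A^0_j=0$. A perturbation moves $x_j$ by $-(\operatorname{Hess}\Theta^0)^{-1}\nabla\delta\Theta(j)$, so the linearized source is

$$
\delta S=\sum_j\delta A_j\,\delta_j+B\,\delta\Theta,\qquad
B\psi=-\frac2{m_0}\sum_{j\ \rm even}\nabla\psi(j)\cdot\nabla\delta_j . \tag{8}
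$$

The operator $B$ is symmetric.

Now consider any trajectory $(\bar W_n,\bar A_n)$ of (6) near $(W^0,A^0)$ with period four in $n$, $x_1$ and $x_2$. A *cell* is a $4\times4$ square. A function has Bloch vector $q$ if it is $e^{iq\cdot x}$ times a cell-periodic function. We call a nonzero sequence $U_n$ with a common real Bloch vector a *hidden mode* if, for some $|z|\ge1$,

$$
U_n=\partial_W\Psi(\bar W_n,\bar A_n)^TU_{n+1},\qquad E(\bar W_n)^TU_{n+1}=0,\qquad U_{n+4}=z^{-4}U_n. \tag{9}
$$

Transposes refer to the bilinear integral pairing. A hidden mode detects a disturbance that does not decay and that the controls cannot affect. For the steady pattern, only rigid translations are of this kind.

**Lemma 2.** *For large $\tau$, every hidden mode of $(W^0,A^0)$ is independent of $n$ and cell-periodic. The function $\psi=e_2^TH^TU$ determines it, and equals $\eta\cdot\nabla\Theta^0$ for some $\eta\in\mathbb C^2\setminus\{0\}$.*

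*Proof.* The time shift and the translations by even sites commute, and their fourth powers act as scalars. Decomposing under them, we may assume that $U_n=z^{-n}U$, with wavevectors in a single coset $q+\Gamma$. Equation (9) then says that $\psi=0$ on $\mathbb Z^2$ and

$$(z-G^T)U=H^Te_1B\psi .$$

If $\psi=0$, then $U=0$. This is clear except at $(z,k)=(1,0)$, where the left eigenvector of $G$ is $e_1$ and $e_1^THe_2=\frac12\ne0$. So $\psi$ is nonzero, and since it vanishes on $\mathbb Z^2$ it is not constant.

Put $\eta=-\nabla\psi(0)/m_0$. The Fourier coefficients of $\psi$ satisfy

$$
L_z(k)\hat\psi(k)=ik\cdot\eta,\qquad\text{and hence}\qquad \sum_kL_z(k)|\hat\psi(k)|^2=m_0|\eta|^2 .
$$

The signs of $L_z$ exclude nonreal $z$ and $z\le-1$. Thus $z\ge1$, $\eta\ne0$ and

$$
m_0|\eta|^2=\sum_{0\ne k\in q+\Gamma}|k\cdot\eta|^2w_z(k). \tag{10}
$$

The coset $q+\Gamma$ splits into two classes modulo $2\pi\mathbb Z^2$. Because $\psi(0,0)=\psi(1,0)=0$, the coefficients $\hat\psi$ sum to zero over each class.

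*Suppose that $\operatorname{dist}(q,Q)\ge1/10$.* Choose a representative $k^0\in[-\pi,\pi]^2$ of either class. Either $k^0=0$, or $\sum(k\cdot\eta)w_z(k)=0$ over the class. In both cases the class contributes to (10) at most

$$\sum_{k\ne k^0}|(k-k^0)\cdot\eta|^2w_z(k).$$

Every $k\ne k^0$ in the class has $|k|^2\ge\pi^2+\operatorname{dist}(q,Q)^2$. For example, if $k_1\neq k_1^0$, then $|k|^2\ge\pi^2+(\pi-|k_1^0|)^2+(k_2^0)^2$. By (7), the right side of (10) is $o(m_0)|\eta|^2$, a contradiction.

*Suppose that $\operatorname{dist}(q,Q)<1/10$.* After reflections, $q=(\pi-d_1,d_2)$ with $0\le d_1,d_2<1/10$. Define

$$V(q)=\sum_{k\in q+2\pi\mathbb Z^2}k\,w_z(k).$$

We claim that

$$V_1(q)\ge4d_1w_z(q),\qquad |V_2(q)|\le3d_2w_z(q). \tag{11}$$

For $V_1$, pair $k_1=m\pi-d_1$ with $k_1=-m\pi-d_1$, for odd $m>0$. By (7), the pair contributes at least

$$w_z(m\pi-d_1,k_2)\left[m\pi-d_1-(m\pi+d_1)e^{-2\pi m\tau d_1}\right].$$

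For large $\tau$, concavity gives $1-e^{-2\pi\tau d_1}\ge5d_1$, so the bracket is at least $4d_1$. For $V_2$, the terms with $k_2=d_2$ total at most $(2+o(1))d_2w_z(q)$. The other terms sum to an odd function of $d_2$, whose derivative is $o(w_z(q))$ by (7). This proves (11).

Now $\eta\cdot V(q)=0$ gives $4d_1|\eta_1|\le3d_2|\eta_2|$. The other class contains $(-d_1,d_2-\pi)$, and by symmetry it gives $4d_2|\eta_2|\le3d_1|\eta_1|$. Hence $d_1\eta_1=d_2\eta_2=0$.

If $d_2>0$, then $\eta_2=d_1=0$, and (10) implies

$$m_0\le\sum_{k\in Q+(0,d_2)}k_1^2w_1(k).$$

This sum equals $m_0$ at $d_2=0$. By (7), its two terms $k=(\pm\pi,d_2)$ have together decreased by at least $d_2^2w_1(\pi,0)$. The rest is even in $d_2$, with second derivative $o(w_1(\pi,0))$. The sum is therefore less than $m_0$, a contradiction. The case $d_1>0$ is symmetric.

So $q\in Q$. Equation (10) now forces $z=1$, and $\hat\psi=i(k\cdot\eta)w_1$, as claimed. ∎

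### C. Adding standing waves

A traveling modulation of the sources pushes the pattern along at second order in its amplitude. If a standing wave is already present, changing the balance of its two traveling parts gives a push at first order. This removes the remaining hidden modes.

**Lemma 3.** *For large $\tau$, there are trajectories of (6) arbitrarily close to $(W^0,A^0)$, with period four in $n$, $x_1$ and $x_2$, that have no hidden mode.*

*Proof. Traveling waves.* Let $k^*=(\pi/2,0)$ and $k^\dagger=(-\pi/2,\pi)$, and evaluate $V$ at $z=i$. On $k^*+\Gamma$ define

$$
\hat S(k)=\begin{cases}1,&k\in k^\dagger+2\pi\mathbb Z^2,\\ -V_1(k^\dagger)/V_1(k^*),&k\in k^*+2\pi\mathbb Z^2.\end{cases}
$$

Since $w_i=-ic\,(1+o(1))$, the second value is $O(c(k^\dagger)/c(k^*))$. The distribution $\delta S_n=i^n\sum\hat Se^{ik\cdot x}$ is a sum of point sources on $\mathbb Z^2$. Its response is $\delta\Theta_n=i^n\sum w_i\hat Se^{ik\cdot x}$. This has zero gradient at even sites, by the choice of $\hat S$ and evenness in $k_2$. By (8), we have a solution $v_n=(\delta W_n,\delta A_n)$ of the linearized system. Moreover,

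$$
\sum_kk_1|\hat S|^2\operatorname{Im}w_i=\pi c(k^\dagger)(1+o(1))\ne0, \tag{12}
$$

because the terms $(-\pi/2,\pm\pi)$ dominate their class, and the other class contributes $O(c(k^\dagger)^2/c(k^*))$. The corresponding sum with $k_2$ vanishes. We now fix $\tau$.

The wave $v$ continues continuously to nearby wavevectors and temporal multipliers $z$. Indeed, with the two control amplitudes fixed, (8) reduces to a linear system for $\nabla\delta\Theta(0)$ with matrix $1-m_0^{-1}\sum kk^Tw_z$. At $z=i$ this matrix has definite imaginary part, so it is invertible.

*A nonlinear standing wave.* Let $u$ be the sum of eight waves: $v$, its reflection in $x_1$, their images under $x_1\leftrightarrow x_2$, and the four complex conjugates. Then $u$ is real and even in each coordinate.

Consider the equations $W_{n+1}=\Psi(W_n,A_n)$ for even sequences with period four in all variables. Their derivative at $(W^0,A^0)$ is a shift plus a compact operator, with finitely many controls, so it is Fredholm. An element of its cokernel would be an even hidden mode, and Lemma 2 shows that there is none. The implicit function theorem gives a smooth curve of solutions

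$$(\bar W_n,\bar A_n)=(W^0,A^0)+\xi u_n+O(\xi^2).$$

*Absence of hidden modes.* Suppose that these solutions have hidden modes along a sequence $0\ne\xi\to0$, normalized by $\max_{0\le n\le3}\|U_n\|=1$. The multipliers are bounded and the transposed operators are smoothing, so a subsequence converges locally uniformly to a hidden mode of the steady pattern. By Lemma 2, the limit has $\psi=\eta\cdot\nabla\Theta^0$ with $\eta\ne0$, and we may choose $q\to0$ and $z\to1$.

Let $\tilde v$ be the continuation of $v$ with wavevector $k^*-q$ and multiplier $iz$. Write $\langle\cdot,\cdot\rangle$ for the pairing over one cell. By (9), the following sum telescopes to zero:

$$
\sum_{n=0}^3\big\langle U_{n+1},[\Psi'(\bar W_n,\bar A_n)-\Psi'(W^0,A^0)]\tilde v_n\big\rangle=0 .
$$

Dividing by $\xi$ and passing to the limit gives $\sum_n\langle S''(u_n,v_n),\eta\cdot\nabla\Theta^0\rangle=0$.

The sources sit at critical points, so $\langle S,\eta\cdot\nabla\Theta\rangle=0$ for every cell-periodic $(W,A)$. Differentiating this identity twice, we obtain

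$$
\sum_{n=0}^3\left(\langle\delta S^u_n,\eta\cdot\nabla\delta\Theta^v_n\rangle+\langle\delta S^v_n,\eta\cdot\nabla\delta\Theta^u_n\rangle\right)=0 .
$$

By orthogonality in $n$ and $x$, only the complex conjugate of $v$ contributes among the eight waves in $u$. The left side is therefore a nonzero multiple of $\sum(\eta\cdot k)|\hat S|^2\operatorname{Im}w_i$, and (12) gives $\eta_1=0$. Exchanging the axes gives $\eta_2=0$, a contradiction. ∎

### D. Holding the pattern in place

**Lemma 4.** *For a trajectory from Lemma 3, there are a constant $C$ and a rule for choosing $A_n$ from $W_0,\dots,W_n$, commuting with translations by $4\mathbb Z^2$, with the following property. If $\delta$ is small, $\|W_0-\bar W_0\|\le\delta$, and $\|W_{n+1}-\Psi(W_n,A_n)\|\le\delta$ at each step, then*

$$\|W_n-\bar W_n\|+\|A_n-\bar A_n\|\le C\delta\qquad(n\ge0).$$

*Proof.* We first treat the linearized system one Bloch vector at a time, as is usual for spatially invariant control problems [17]. Its four-step evolution is a compact operator on $L^2$ of a cell, smooth and periodic in $q$. The spectral subspace for multipliers of modulus at least one is finite-dimensional.

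The Hautus test [18] says that a finite-dimensional linear system is controllable if no left eigenvector annihilates all inputs. By Lemma 3, this subspace passes the test. We can steer the component in it to zero in finite time, after which the remainder decays. So for each $q$ there is a control, linear in the initial state, that reduces the norm by a factor of four in some number of steps divisible by four. It gives a factor of two for nearby $q$.

Cover the torus of Bloch vectors by finitely many such neighborhoods. Repeat each control until the durations agree, and combine the resulting control sequences by a smooth partition of unity. The final state is affine in the controls, so the resulting evolution $T(q)$ is smooth and has $\|T(q)\|\le\frac12$.

The $C^3$ norm of $T(q)^m$ is $O(m^32^{-m})$. Its Fourier coefficients, which couple cells a distance $d$ apart, are thus $O(m^32^{-m}(1+d)^{-3})$. This bound is summable over $\mathbb Z^2$. Four further steps convert uniform $L^2$ bounds on cells into supremum bounds. Taking $m$ large, and taking real parts of the controls, we obtain a bounded linear rule that reduces the supremum norm by a factor of four over a fixed block of steps.

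Apply this rule at the start of each block of the nonlinear system. A deviation of size $d$ stays $O(d+\delta)$ during the block and ends at most $d/4+C(d^2+\delta)$. Induction completes the proof. ∎

## V. Spatial patterns

We now show that the PDEs can imitate the controls. Fix $\tau$ as above, and let $\mathcal N$ be a small closed ball about $W^0$.

Let $\mathcal C$ be the convolution kernel with symbol $c(k)$. For $W,\tilde W\in\mathcal N$, consider the matrix

$$\big(\mathcal C(x_i(\tilde W)-x_j(W))\big)_{i,j\in\mathbb Z^2}. \tag{13}$$

At $W=\tilde W=W^0$ it is a convolution with the smooth positive symbol $\sum_mc(q+2\pi m)$, so it is invertible on bounded arrays. We shrink $\mathcal N$ so that (13) always has a uniformly bounded inverse. We also require the standard deviation of $W\in\mathcal N$ over each cell to be at least half that of $W^0$.

Choose the trajectory of Lemma 3 within a quarter of the radius of $\mathcal N$ from $W^0$, with $\|\bar A_n\|\le5/2$. Then choose $\beta$ so that

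$$\beta_j(W):=2\pi\beta\,|\det\operatorname{Hess}\Theta(x_j)|^{-1/2}\ge12\qquad\text{on }\mathcal N.$$

### A. Stationary phase

For large $M$, apply Lemma 1 with $K=\beta M^2$, $\delta\le1$ and a ball containing $M\mathcal N$. Put $f(W)=\Pi(MW)/M$ and

$$\phi_j(W)=\Theta(x_j)+\frac{\pi}{4M}\operatorname{signature}\operatorname{Hess}\Theta(x_j).$$

Since $x_j$ is critical, $\phi_j'(W)\delta W=\delta\Theta(x_j)$. Thus (13) is $\phi'(\tilde W)E(W)$.

We use the stationary phase formula [19, Theorems 7.7.1 and 7.7.5]. If $g$ is supported in a fixed compact set in which $x_j$ is the only critical point, then

$$\int g\,e^{iM\Theta}dx=\frac{\beta_j}{\beta M}\,g(x_j)e^{iM\phi_j}+O(M^{-2}\|g\|_{C^4}).$$

The error is uniform in $j$ and $W\in\mathcal N$. This is because all derivatives of $\Theta$ are bounded and $|\nabla\Theta|$ is at least a fixed multiple of the distance to the critical set.

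Apply the formula to $M^{-1}F(MW)$ and to its derivative, using a periodic partition of unity. The errors are summable because the kernel of $H$ decays rapidly. Uniformly on $\mathcal N$,

$$
\begin{aligned}
f(W)&=\Psi\big(W,(\beta_j\sin M\phi_j)_j\big)+O(1/M),\\
f'(W)&=M\,E(W)\operatorname{diag}(\beta_j\cos M\phi_j)\,\phi'(W)+O(1).
\end{aligned}\tag{14}
$$

Changes of order $1/M$ in the critical values therefore sweep out the whole range of controls.

### B. Prescribing the symbols

Let $\mathbb B=[-1,1]^{\mathbb Z^2}$, with the supremum norm. A *disk* with integer labels $\nu=(\nu_j)$ is a $C^1$ map $\mathcal D:\mathbb B\to\mathcal N$ such that

$$M\phi(\mathcal D(y))=2\pi\nu+y,\qquad \|\mathcal D'\|\le C_*/M. \tag{15}$$

Its center is $\mathcal D(0)$.

**Lemma 5.** *There are constants $C_*$ and $C$ such that the following holds for large $M$. Let $\mathcal D$ be a disk with center $W$. Suppose that $\|A\|\le3$ and that $\Psi(W,A)$ is within half the radius of $\mathcal N$ from $W^0$. For any prescribed array of residues modulo $p$, there are a disk $\tilde{\mathcal D}$ whose labels have those residues, and a map $\iota:\mathbb B\to\mathbb B$ with $\|\iota'\|\le\frac12$, such that*

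$$\tilde{\mathcal D}=f\circ\mathcal D\circ\iota,\qquad \|\tilde{\mathcal D}(0)-\Psi(W,A)\|\le Cp/M .$$

*Proof.* Define $f_0(y)=\Psi(W,(\beta_j(W)\sin y_j)_j)$. By (15), $M\phi'\mathcal D'$ is the identity. Hence (14) gives

$$\|f\circ\mathcal D-f_0\|_{C^1(\mathbb B)}\le C(1+C_*)/M. \tag{16}$$

Let $y^0_j=\arcsin(A_j/\beta_j)$, so that $\|y^0\|<1/3$ and $f_0(y^0)=\Psi(W,A)$. The derivative of $\phi\circ f_0$ at $y^0$ is a matrix (13) times $\operatorname{diag}(\beta_j\cos y^0_j)$. Its inverse is uniformly bounded, as is the second derivative of $\phi\circ f_0$ near $y^0$.

By (16) and the inverse function theorem, for large $M$ the map $\phi\circ f\circ\mathcal D$ has a local inverse $\Lambda$ on a ball of fixed radius about $\phi(\Psi(W,A))$. It takes values near $y^0$, where $f\circ\mathcal D\in\mathcal N$. It satisfies $\|\Lambda'\|\le C_0$, with $C_0$ independent of $C_*$ and $M$.

Let $\tilde\nu_j$ be the integer with the prescribed residue for which

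$$0\le2\pi\tilde\nu_j-M\phi_j(\Psi(W,A))<2\pi p .$$

Put $\iota(y)=\Lambda((2\pi\tilde\nu+y)/M)$ and $\tilde{\mathcal D}=f\circ\mathcal D\circ\iota$. Then $\|\iota'\|\le C_0/M$ and $\|\iota(0)-y^0\|=O(p/M)$, which gives the bound on the new center. Condition (15) holds for $\tilde{\mathcal D}$ if $C_*=C_0(1+\sup\|f_0'\|)$, the supremum being over all $W\in\mathcal N$ and $y\in\mathbb B$. ∎

### C. Proof of the theorem

*Part (ii).* Prescribe residues at all sites $j$ and all steps $n\ge0$. The proof of Lemma 5, with $f_0$ in place of $f\circ\mathcal D$ and $(W,A)=(\bar W_{-1},\bar A_{-1})$, gives a first disk $\mathcal D_0$ centered within $Cp/M$ of $\bar W_0$.

Given the centers of $\mathcal D_0,\dots,\mathcal D_n$, choose $A_n$ by Lemma 4. Then obtain $\mathcal D_{n+1}=f\circ\mathcal D_n\circ\iota_n$ from Lemma 5. For large $M$, Lemma 4 with errors of size $Cp/M$ ensures that the hypotheses of Lemma 5 hold at every step.

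The maps $\iota_n$ are contractions, so the limits

$$y_n=\lim_{m\to\infty}\iota_n\circ\cdots\circ\iota_m(0)$$

exist and satisfy $y_n=\iota_n(y_{n+1})$. Thus $\mathcal D_n(y_n)$ is an exact orbit of $f$ with the prescribed residues. Every choice commutes with translations by $4\mathbb Z^2$, so arrays that are periodic over cells give solutions with the same periods.

Let $\Sigma$ consist of all bounded solutions, defined for all time, whose scaled states $W_n$ lie in $\mathcal N$ and satisfy $|M\phi_j(W_n)-2\pi\nu_{n,j}|\le1$ for some integers $\nu_{n,j}$. These solutions are positive and uniformly bounded. The conditions are closed under locally uniform convergence, so parabolic estimates make $\Sigma$ compact. Each $\nu_{n,j}$ is a continuous function on $\Sigma$.

Assign to a solution the array $(\nu_{n,4j}\bmod p)$. This map commutes with the translations. To realize a given array, prescribe residue zero at the other sites, start the construction at step $-4m$, and take a convergent subsequence as $m\to\infty$. Spatial periods are preserved in the limit.

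*Part (i).* On uniform states, (2) is the standard map

$$\Theta_{n+1}-2\Theta_n+\Theta_{n-1}=K\sin\Theta_n .$$

For large $K$, each sequence with values in $\{0,\pi\}$ is shadowed by a unique orbit, and these orbits form a compact hyperbolic horseshoe [14, 15]. It persists under small $C^1$ perturbations, so we need only increase $R$ and decrease $\delta$ when applying Lemma 1. A perturbation with wavevector $k$ obeys the variational ODEs with an $O(|k|^2)$ change in their coefficients. The expanding cone field of the horseshoe survives this change for small $k$, which gives the instability.

*Part (iii).* Every large $L$ is an integer multiple of some $\ell$ in a fixed compact subinterval of the allowed lengths. By (ii), the $L$-periodic solutions in $\Sigma$ factor onto a full shift with $p^{(L/\ell)^2}$ symbols per $N$ forcing periods. Hence

$$h(L)\ge\frac{\ln p}{N\ell^2}L^2 .$$

The upper bound is a standard covering argument (compare [7]). Solutions in a compact invariant set are bounded for all time, so comparison with the logistic equation gives $b\le1/(\kappa_0-\kappa_1)$. Also

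$$\partial_t(a+b)\le D_a\nabla^2a+D_b\nabla^2b-(\min\lambda)a+b .$$

Integrating against translates of a slowly decaying exponential weight bounds the mass of $a$ in every unit square. The inequality $\partial_ta\le D_a\nabla^2a+Ca$ then bounds $a$ pointwise, independently of $L$.

The difference of two such solutions obeys a linear parabolic system with bounded coefficients. So the stroboscopic map is Lipschitz from $L^2$ to the Sobolev space $H^1$, with a constant $C$ independent of $L$. In the image of a set of $L^2$ diameter $d$, the modes with $|k|>4C$ contribute at most $d/4$ to distances. Only $O(L^2)$ modes remain, so the image is covered by $e^{C_2L^2}$ sets of diameter $d$. Iterating gives $h(L)\le C_2L^2$.

*Part (iv).* The pointwise change of variables between $W$ and $(a,b)$ is bi-Lipschitz on bounded sets. By the choice of $\mathcal N$, the variance $a_{RMS}^2+b_{RMS}^2$ is therefore bounded below at the end of each cycle, independently of the spatial periods. Diffusion decreases this variance, and the reaction terms increase it at most at a fixed exponential rate. It is thus bounded below throughout the preceding cycle. ∎

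## VI. Discussion

We have shown that a seasonal carrying capacity can produce both mean-field chaos and permanent spatial structure in the LV model, as the simulations of [1] suggested. The structure also carries more disorder than a uniform chaotic state or a repeated pattern could. Each patch supplies a free symbol in each cycle, and the resulting order $L^2$ of the entropy is the largest possible.

Two features of the simulations are not necessary for the existence of chaos. At the parameters studied in [1], chaos appeared when $\kappa_1$ was close to $\kappa_0$, and along the homotopy shown there it required $\alpha\lesssim0.1$. The theorem allows any ratio $0<\kappa_1/\kappa_0<1$ and any $0\le\alpha<1$, because in the regime (3) the effective forcing is $(1-\alpha)a^*\kappa_1$. It also allows any ratio of diffusion coefficients.

The result has three limitations. First, the regime is asymptotic: $a^*$ is large, a population cycle lasts many seasons, and the prey becomes extremely scarce between outbreaks. We prove nothing at the simulated values $a^*=1$, $\kappa_0=0.25$. Second, we have not shown that typical initial conditions approach $\Sigma$. Third, we do not address whether persistent structure requires mean-field chaos. With equal diffusion coefficients, a linearly stable periodic orbit of the ODEs remains stable in the PDEs [6], but that local statement does not exclude patterns of finite amplitude.

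## References

[1] M. Swailem and A. M. Rucklidge, Parametric resonance, chaos and spatial structure in the Lotka–Volterra model, arXiv:2511.03521 (2025).

[2] H. Fujisaka and T. Yamada, Stability theory of synchronized motion in coupled-oscillator systems, Prog. Theor. Phys. **69**, 32 (1983).

[3] M. Pireddu and F. Zanolin, Chaotic dynamics in the Volterra predator–prey model via linked twist maps, Opuscula Math. **28** (2008); arXiv:0805.4367.

[4] A. Ruiz-Herrera, Chaos in predator–prey systems with/without impulsive effect, Nonlinear Anal. Real World Appl. **13**, 977 (2012).

[5] J. López-Gómez, E. Muñoz-Hernández and F. Zanolin, Subharmonic solutions for a class of predator–prey models with degenerate weights in periodic environments, Open Math. **21** (2023); arXiv:2212.11280.

[6] Y. Liang and X.-Q. Zhao, Turing instability for periodic reaction-diffusion systems, arXiv:2611.33442 (2026).

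[7] P. Collet and J.-P. Eckmann, The definition and measurement of the topological entropy per unit volume in parabolic PDEs, Nonlinearity **12**, 451 (1999).

[8] L. A. Bunimovich and Ya. G. Sinai, Spacetime chaos in coupled map lattices, Nonlinearity **1**, 491 (1988).

[9] S. Zelik and A. Mielke, Multi-pulse evolution and space-time chaos in dissipative systems, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[10] D. Turaev and S. Zelik, Analytical proof of space-time chaos in Ginzburg–Landau equations, Discrete Contin. Dyn. Syst. **28**, 1713 (2010).

[11] I. B. Schwartz and H. L. Smith, Infinite subharmonic bifurcation in an SEIR epidemic model, J. Math. Biol. **18**, 233 (1983).

[12] G. L. Oppo and A. Politi, Toda potential in laser equations, Z. Phys. B **59**, 111 (1985).

[13] B. V. Chirikov, A universal instability of many-dimensional oscillator systems, Phys. Rep. **52**, 263 (1979).

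[14] S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D **43**, 199 (1990).

[15] S. Bolotin and D. Treschev, Anti-integrable limit, arXiv:1601.06093.

[16] C. Bonatti and L. J. Díaz, Persistent nonhyperbolic transitive diffeomorphisms, Ann. of Math. **143**, 357 (1996).

[17] B. Bamieh, F. Paganini and M. A. Dahleh, Distributed control of spatially invariant systems, IEEE Trans. Automat. Control **47**, 1091 (2002).

[18] M. L. J. Hautus, Controllability and observability conditions of linear autonomous systems, Indag. Math. **31**, 443 (1969).

[19] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed. (Springer, Berlin, 1990).
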